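\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\etal}{\emph{et al.}}

\title{\MakeUppercase{Point Location in Planar Subdivisions
with Logarithmic Redundancy}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $H$ be the least expected number of point-line comparisons with which
a linear decision tree can locate a point, drawn from a probability
measure $D$, in a planar subdivision $G$ of size $n$. We describe a data
structure of size $O(n)$, built in polynomial time from samples of $D$,
that performs $H+2\log H+O(\log\log H)$ comparisons in expectation. Both
$G$ and $D$ are arbitrary. The previous bound for disconnected
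subdivisions, due to Bose \etal\ (2010), was $O(H+1)$, and even for
triangulations the best bound was $H+O(\sqrt H)$. The same method gives a
linear-size structure that never performs more than
$\log n+\log\log n+O(\log\log\log n)$ comparisons. The first two terms of
this worst-case bound are optimal.
\end{abstract}

\section{Introduction}

A point location structure for a planar subdivision $G$ of size $n$ takes
a query point $q$ and names the face of $G$ in which $q$ lies. Linear space
and $O(\log n)$ query time were achieved in the 1980s \cite{egs86,k83}.
Later work has counted the point-line comparisons more exactly. Seidel and
Adamy \cite{sa00} obtain $\log n+2\sqrt{\log n}+O(\log^{1/4}n)$ comparisons
in the worst case, with linear space. When $q$ is drawn from a probability
measure $D$, the natural benchmark is the expected cost $H$ of the best
linear decision tree for $(G,D)$. Arya \etal\ \cite{ammw07} obtain
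$H+O(\sqrt H+1)$ for triangulations. Collette \etal\ \cite{cdilm12} reduce
connected subdivisions to triangulations, so they too have leading
constant~1, with an error term no smaller than $\sqrt H$.

Less is known when $G$ is disconnected. Bose, Devroye, Dou\"{\i}eb,
Dujmovi\'c, King, and Morin \cite{bdddkm10} achieve expected query time
$O(H+1)$ by placing a partition tree in front of a worst-case structure.
This loses a constant factor, as do the more general methods of
\cite{abc17,oddson} and the self-adjusting structures of \cite{cl21,im12}.

This paper removes both the constant factor and the square root. For every
$G$ and $D$ we give a structure of size $O(n)$ whose expected number of
comparisons is, for $H\ge4$,
\[
   H+2\log H+O(\log\log H)
\]
(Theorem~\ref{thm:main}). The price is a preprocessing time that, although
polynomial, is far larger than that of \cite{bdddkm10}. When $G$ has a
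bounded number of components, $O(n\log n)$ preprocessing gives
$H+O(\log H)$ (Theorem~\ref{thm:few}). We also show that the worst-case
complexity of planar point location is
$\log n+\log\log n\pm O(\log\log\log n)$ comparisons, and that linear space
suffices to attain it (Theorem~\ref{thm:worst}). The known lower bounds
with a square-root term \cite{m08,sa00} concern trapezoidal search graphs,
which compare the query only with vertical lines and with edges of the
subdivision. Our structure uses other lines as well.

The trapezoid method \cite{p81}, on which \cite{ammw07,sa00} are based,
alternates vertical cuts with searches among the edges that span the
current cell. Each search can waste a constant number of comparisons to
rounding, and limiting the number of searches is what produces the square
root. We instead cut each outcome of a search into $O(\log(1/\eps))$ pieces
whose weights are close to powers of two. This lowers the waste to
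$O(\eps)$. The additional cuts cross edges of $G$, but an edge that spans
a cell is removed during the next phase, so the damage does not accumulate.

Several ingredients are borrowed. Search trees obtained from subintervals
of $[0,1]$ go back to Gilbert and Moore \cite{gm59}, spreading one outcome
over several dyadic leaves to Knuth and Yao \cite{ky76}, and cutting along
arbitrary spanning edges to Paterson and Yao \cite{py90}. Our space
reduction is a version of the entropy-preserving cuttings of
\cite{ammw07}, obtained by weighted random sampling \cite{amm07,cs89}. The
dynamic program that handles holes is modelled on the one Agarwal and Suri
\cite{as98} use to cover points by few disjoint trapezoids.

\section{Preliminaries}

Logarithms are binary, and $\lg x$ abbreviates $\log(x+2)$. For $x\ge0$,
both $\lg x$ and $\lg\lg x$ are increasing, concave, and at least 1.
Preprocessing times refer to a real RAM with a source of randomness. Except
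in Theorem~\ref{thm:few}, our only access to $D$ is an oracle that returns
independent samples, and $D$ may give positive mass to points and lines.

A \emph{subdivision} $G$ of size $n$ is a plane straight-line graph with
$n$ vertices and edges in total. Any face whose closure contains $q$ is a
correct answer to the query $q$. Isolated vertices, and edges with the same
face on both sides, have no effect on the correct answers, so we assume
that there are none. A \emph{triangulation} of a convex polygon $B$ is a
finite set of closed nondegenerate triangles with disjoint interiors and
union $B$. A corner of one triangle may lie in the middle of an edge of
another.

A \emph{comparison} tests whether $g(q)>0$, for an affine function $g$. By
exchanging the outcomes, it can equally test whether $g(q)\ge0$. A
\emph{search graph} is a rooted directed acyclic graph with a comparison at
each internal node and an answer at each sink. Its size is its number of
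nodes. If it is a tree, it is a \emph{linear decision tree}. Its
\emph{cost} is the expected number of comparisons made on a query drawn
from $D$. We write $H=H(G,D)$ for the infimum of the costs of the linear
decision trees that answer every query in $G$ correctly.

When constructing a search graph for a triangulation, we may ignore queries
that lie on an edge or on a line used in a comparison. To see this, fix a
direction $\xi$ parallel to none of these, and make each inequality strict
or weak so that every $q$ follows the path of $q+\delta\xi$ for all small
$\delta>0$. Each $q$ in the interior of $B$ then follows the path of a
generic point, and is assigned a closed triangle that contains $q$. In such
constructions the \emph{cell} of a node is therefore taken to be an open
convex polygon.

The entropy of a discrete distribution $(p_i)$ is
$\Ent=\sum_ip_i\log(1/p_i)$. Besides subadditivity, we use Gibbs'
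inequality: for any positive numbers $y_i$,
\begin{equation}\label{eq:gibbs}
   \Ent\le\sum_ip_i\log(1/y_i)+\log\sum_iy_i \enspace .
\end{equation}
Taking a geometric sequence for the $y_i$ shows that a random variable $Y$
with values in $\{0,1,2,\ldots\}$ has
\begin{equation}\label{eq:geom}
   \Ent(Y)\le\lg\E[Y]+O(1) \enspace .
\end{equation}

\section{The Data Structure}\label{sec:ds}

The construction has two parts. The first is a search graph for a
triangulation whose triangles have weights. The second chooses the
triangulation and the weights from a sample of $D$.

\paragraph{Sweeps.}
A \emph{sweep} of an open convex polygon $C$ is a nonconstant continuous
function $f:C\to\R$ such that, for each real $s$, some affine function has
the same sign as $f-s$ throughout $C$. Thus one comparison decides whether
$f(q)>s$. The $x$-coordinate is an example. A finite set of
\emph{breakpoints} divides $\R$ into open intervals, and their nonempty
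preimages under $f$ are the \emph{gaps}. Our basic tool finds the gap
containing $q$ with almost no waste.

\begin{lem}\label{lem:sweep}
Let $\Gamma_1,\ldots,\Gamma_r$ be the gaps, in order, of a sweep $f$ of
$C$. Let $\mu$ be a measure with finite support, let $z_1,\ldots,z_r>0$,
and let $W\ge\mu(C)+\sum_jz_j$. Let $0<\eps\le1$ and $K=2\log(1/\eps)+8$.
There is a tree of comparisons of the form $f(q)>s$ such that
\begin{enumerate}
\item each leaf cell lies in a gap, and each gap contains at most $K$ leaf
cells; and
\item a leaf cell $C'\subseteq\Gamma_j$ of depth $d$ satisfies
$\mu(C')+z_j/K\le(1+\eps)2^{-d}W$.
\end{enumerate}
\end{lem}

\begin{proof}
Lay out intervals $I_1,\ldots,I_r$ from left to right in $[0,1]$, with
$|I_j|=(\mu(\Gamma_j)+z_j)/W$. Fix $j$, and let $\theta$ be the largest
power of two not exceeding $\eps|I_j|/4$. The dyadic intervals of length
$\theta$ contained in $I_j$ cover all but at most
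$2\theta\le\eps|I_j|/2$ of it. Merge them into maximal dyadic intervals.
There are at most two of each length, and the lengths lie between
$\theta>\eps|I_j|/8$ and $|I_j|$, so there are at most $K$ in all.

Give each such interval $J$ the \emph{capacity} $c(J)=(1+\eps)W|J|-z_j/K$.
The capacities sum to at least
\[
   (1+\eps)(1-\eps/2)W|I_j|-z_j\ \ge\ \mu(\Gamma_j)\ \ge\ 0 \enspace .
\]
Discard the intervals of negative capacity. Those that remain,
$J_1,\ldots,J_k$ from left to right, satisfy $k\ge1$ and
$\sum_lc(J_l)\ge\mu(\Gamma_j)$.

Write $\Gamma_j=\{a_0<f<a_k\}$. For $0<l<k$, let $a_l$ be the least $a$
such that
\[
   \mu(\Gamma_j\cap\{f\le a\})>c(J_1)+\cdots+c(J_l) \enspace ,
\]
or let $a_l=a_k$ if there is no such $a$. The open piece
$\{a_{l-1}<f<a_l\}$ then has measure at most $c(J_l)$, for $1\le l\le k$.
Associate this piece with $J_l$, and discard both if the piece is empty.

Over all $j$, the remaining dyadic intervals have disjoint interiors and
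occur in the same order as their pieces. They are therefore the leaves of
an ordered binary trie in which $J$ has depth $\log(1/|J|)$. Suppress the
nodes with one child. At every other internal node, compare $f(q)$ with the
value that separates the last piece of the left subtree from the first
piece of the right subtree. The leaf cells are the pieces. If the piece
$C'$ of $J$ has depth $d$, then $|J|\le2^{-d}$, and $\mu(C')\le c(J)$ gives
Part~2.
\end{proof}

\begin{lem}\label{lem:chords}
Let $a$ and $b$ be corners of an open convex polygon $C$. Take $r\ge1$
lines, each of which meets $C$ and strictly separates $a$ from $b$, and no
two of which meet in $C$. Then their intersections with $C$ are level sets
of a single sweep of $C$.
\end{lem}

\begin{proof}
Write each line as $g=0$ with $g(a)<0<g(b)$, and consider two of them, $g$
and $g'$. The sign of $g$ is constant on $C\cap\{g'=0\}$. If it is
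positive, then $g'$ does not vanish on the convex set $C\cap\{g\le0\}$,
whose closure contains $a$, so $g'<0$ on that set. If it is negative, the
same argument with $b$ gives $g'>0$ on $C\cap\{g\ge0\}$. Hence the lines
can be numbered so that, within $C$, $g_{j+1}\ge0$ implies $g_j>0$. Define
\[
 f=\begin{cases}
   1+g_1 & \text{where } g_1\le0,\\
   j+g_j/(g_j-g_{j+1}) & \text{where } g_j\ge0\ge g_{j+1},\\
   r+g_r & \text{where } g_r\ge0.
 \end{cases}
\]
For $1\le j<r$ and $0\le\theta\le1$, the function $f-(j+\theta)$ has the
sign of $(1-\theta)g_j+\theta g_{j+1}$. The function $f-s$ has the sign of
$1+g_1-s$ if $s\le1$, and that of $r+g_r-s$ if $s\ge r$. So $f$ is a sweep,
and $\{f=j\}=C\cap\{g_j=0\}$.
\end{proof}

\paragraph{The phase tree.}
Let $\Delta$ be a triangulation, with $m$ triangles, of a convex polygon
$B$ with at most four sides. Suppose that its triangles have weights with
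\begin{equation}\label{eq:weights}
   w(t)\ge\frac1{2m}\quad\text{and}\quad\sum_{t\in\Delta}w(t)\le1
   \enspace .
\end{equation}
Let $\mu$ be the measure to which each $t$ contributes mass $w(t)/3$ at
each of its corners. During the construction, each cell $C$ holds a
positive \emph{credit} $z(t)$ for every triangle $t$ that meets it, and has
\emph{potential}
\[
   \Phi(C)=\mu(C)+\sum_{t:\,t\cap C\ne\emptyset}z(t) \enspace .
\]
The root cell is the interior of $B$, with $z(t)=w(t)$.

The tree grows in phases $i=1,2,\ldots$, with parameters
$\eps_i=1/(i\lg^2i)$ and $K_i=2\log(1/\eps_i)+8$. We use only sweeps in
which each triangle meets at most 16 gaps. To \emph{apply} such a sweep to
a cell $C$ in phase $i$, we attach the tree of Lemma~\ref{lem:sweep} with
\[
   \eps=\eps_i,\qquad W=\Phi(C),\qquad
   z_j=\frac1{16}\sum_{t:\,t\cap\Gamma_j\ne\emptyset}z(t) \enspace .
\]
In each new cell, every triangle $t$ that meets it gets the credit
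$z(t)/(16K_i)$. A new cell $C'\subseteq\Gamma_j$ lying $d$ levels below $C$
therefore has
\begin{equation}\label{eq:step}
   \Phi(C')\le\mu(C')+z_j/K_i\le(1+\eps_i)2^{-d}\Phi(C) \enspace .
\end{equation}

Phase $i$ starts from a cell $C$ with at most four sides and
$\mu(C)\le2^{1-i}$. If $C$ is contained in a triangle $t$, then $C$ is a
leaf with label $t$. Otherwise we perform three steps.
\begin{enumerate}
\item For each triangle $t$ with a corner in the open set $C$, add
$\eps_iw(t)$ to $z(t)$.

\item A \emph{chord} is a nonempty set $e\cap C$, where $e$ is an edge of a
triangle and $e$ has no endpoint in $C$. A chord is the intersection of a
line with $C$. Distinct chords are disjoint, because edges of $\Delta$ do
not cross. Assign each chord to one pair of corners of $C$ that its line
strictly separates. This gives at most six classes.

For each class in turn, and for each current cell that meets a chord of the
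class, apply the sweep of Lemma~\ref{lem:chords}, restricted to this cell,
with a breakpoint for every chord of the class that meets the cell. No
chord enters the interior of a triangle, so each triangle meets at most one
gap.

\item A sweep adds at most two sides to a cell, so each current cell has at
most 16 corners. Apply to it the sweep $f=x$, with breakpoints at its
corners and at a median of $\mu$ restricted to the cell. There are at most
16 gaps.
\end{enumerate}
Each resulting cell is a trapezoid or a triangle of measure at most
$\mu(C)/2$, and starts phase $i+1$. We call the result the \emph{phase
tree} of $(\Delta,w)$.

\paragraph{Linear space.}
The phase tree may have slightly superlinear size, so we build it on a
coarser triangulation. For a triangle $\sigma$, let $\Delta_\sigma$ be the
set of triangles of $\Delta$ whose interiors meet $\sigma$, and let
$w(\Delta_\sigma)$ be their total weight.

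\begin{lem}\label{lem:coarse}
Suppose that (\ref{eq:weights}) holds and $1\le r\le m$. In $O(m\lg m)$
expected time one can find a triangulation $\Delta'$ of $B$ with $O(m/r)$
triangles, and the sets $\Delta_\sigma$ for $\sigma\in\Delta'$, such that
\begin{enumerate}
\item every $t\in\Delta$ with $w(t)\ge r/m$ belongs to $\Delta'$;
\item $|\Delta_\sigma|=O(r\lg m)$ for every $\sigma\in\Delta'$; and
\item $\sum_{\sigma\in\Delta'}w(\Delta_\sigma)=O(1)$, and hence
$\sum_{\sigma\in\Delta'}|\Delta_\sigma|=O(m)$.
\end{enumerate}
\end{lem}

\begin{proof}
For bounded $m$ take $\Delta'=\Delta$. Otherwise, choose the axes so that
no two corners lie on a vertical line. Select each $t$ independently with
probability $p_t=\min\{1,mw(t)/r\}\ge1/(2r)$. The expected number selected
is at most $m/r$. From each corner of $B$ or of a selected triangle, draw
vertical \emph{walls} up and down, until they would enter a selected
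triangle or leave $B$. The walls divide the unselected part of $B$ into
trapezoids, whose number is linear in the number of walls. Cut each
trapezoid into at most two triangles. These and the selected triangles form
$\Delta'$, and Part~1 holds.

A trapezoid is determined by two edges and two corners, so there are
$O(m^4)$ candidates. A candidate that meets the interiors of $12r\ln m$ or
more triangles occurs with probability at most
$(1-1/(2r))^{12r\ln m}\le m^{-6}$. Thus Part~2 fails with probability
$O(m^{-2})$.

Let $t_1,t_2,\ldots$ be the triangles entered, in order, by a vertical ray
from a fixed corner. A wall along this ray crosses $t_j$ only if none of
$t_1,\ldots,t_j$ is selected. The expected weight that it crosses is at
most
\[
   \sum_jw(t_j)\prod_{l\le j}(1-p_{t_l})
   \le\frac rm\sum_jp_{t_j}\prod_{l<j}(1-p_{t_l})\le\frac rm \enspace .
\]
This remains true if we condition on the selection of a triangle that has
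this corner. The expected total weight crossed by all walls is therefore at
most $(6m/r+8)r/m\le14$. An unselected triangle crossed by $k$ walls
belongs to at most $2(k+1)$ of the sets $\Delta_\sigma$. By Markov's
inequality, Part~2, Part~3 and the bound on $|\Delta'|$ hold together with
constant probability.

The walls and their crossings are found by plane sweep. We abandon an
attempt as soon as a bound is exceeded, so that it takes $O(m\log m)$ time,
and repeat until one succeeds.
\end{proof}

Now allow any weights $w(t)\ge0$ with sum at most 1. We define search
graphs $S_k(\Delta,w)$ for $k=0,1,2$. The graph $S_0$ ignores the weights.
It is a standard structure of size $O(m)$ and depth $O(\lg m)$, built in
$O(m\lg m)$ time, such as Kirkpatrick's \cite{k83} on an edge-to-edge
refinement of $\Delta$. For $m\le2^{16}$ we put $S_k=S_0$. Otherwise, for
$k\ge1$, let $\tilde w(t)=(w(t)+1/m)/2$ and apply Lemma~\ref{lem:coarse} to
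$(\Delta,\tilde w)$ with $r=\log^4m$. Build the phase tree of $\Delta'$
with the weights
\[
   w'(\sigma)=\frac12\left(
     \frac{\tilde w(\Delta_\sigma)}
          {\sum_{\sigma'\in\Delta'}\tilde w(\Delta_{\sigma'})}
     +\frac1{|\Delta'|}\right) \enspace .
\]
For each $\sigma\in\Delta'\setminus\Delta$, triangulate $\sigma$ by cutting
each polygon $t\cap\sigma$, $t\in\Delta_\sigma$, into at most four
triangles. Each of these stands for $t$ and has weight
$\tilde w(t)/(4\tilde w(\Delta_\sigma))$. Build one copy of $S_{k-1}$ for
this triangulation, and identify all leaves labelled $\sigma$ with its
root. The graph that we will use is $S_2$.

\paragraph{Choosing the triangulation.}
We return to $G$ and $D$, and assume that $n$ exceeds a suitable constant.
For a sample of $N$ independent points from $D$, let $D_N(A)$ be the
fraction of the sample that lies in $A$. We need the following sampling
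theorem \cite{lls01}, in the form given in \cite{hs11}.

\begin{thm}[Li, Long, and Srinivasan 2001]\label{thm:lls}
For each class of sets of finite Vapnik--Chervonenkis dimension there is a
constant $c$ with the following property. If $0<p,\eps,\rho<1/2$ and
$N\ge c\,\eps^{-2}p^{-1}\log(1/(p\rho))$ then, with probability at least
$1-\rho$, every set $A$ in the class satisfies
$|D(A)-D_N(A)|\le\eps\max\{D(A),p\}$.
\end{thm}

We use the class of sets $A_1\setminus A_2$, where $A_1$ and $A_2$ are
(possibly empty) intersections of at most eight closed halfplanes. With
$p=\rho=1/n$ and $\eps=1/\log n$, we draw $N=\Theta(n\log^3n)$ points.
Rotate the plane so that distinct sample points have distinct
$x$-coordinates.

Arrange the distinct sample points in a \emph{median hierarchy}. Its root
holds all of them. A node holding two or more points has up to three
children. One holds only the $D_N$-weighted median in $x$-order, and the
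others hold the points to its left and to its right. A node of depth $h$
has $D_N$-mass at most $2^{1-h}$. Let $X_v$ be the smallest interval
containing the $x$-coordinates of the points held by $v$.

Let $\Lambda$ consist of the lines through two distinct sample points and
the horizontal lines through one, regarded as functions of $x$. Let $X$ be
a closed interval whose endpoints are $x$-coordinates of sample points, and
let $\ell,u\in\Lambda$ with $\ell\le u$ on $X$. The closed trapezoid
\[
   \tau(X,\ell,u)=\{(x,y):x\in X,\ \ell(x)\le y\le u(x)\} \enspace ,
\]
which may be a segment or a point, is \emph{admissible} if it contains a
sample point and lies in the closure of one face of $G$. A \emph{cover} is
a set of pairwise disjoint admissible trapezoids whose union contains the
sample. It is \emph{aligned} if every one of its intervals $X$ is some
$X_v$. The entropy of a cover $\A$ is
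$\Ent_N(\A)=\sum_{\tau\in\A}\eta(\tau)$, where
$\eta(\tau)=D_N(\tau)\log(1/D_N(\tau))$.

\begin{lem}\label{lem:dp}
An aligned cover of minimum entropy can be found in $O(N^7)$ time.
\end{lem}

\begin{proof}
The sample points themselves form an aligned cover. Add to $\Lambda$ two
horizontal sentinels that lie strictly below and strictly above all of
$\Lambda$ over the root interval. For lines $\alpha<\beta$ on $X_v$,
consider the region $\{x\in X_v,\ \alpha(x)<y<\beta(x)\}$. Let
$F(v,\alpha,\beta)$ be the least value of $\sum\eta(\tau)$ over sets of
disjoint, aligned, admissible trapezoids that lie in this region and cover
its sample points.

If such a set contains a trapezoid with interval $X_v$, every other member
lies strictly above it or strictly below it. If not, each member has its
interval inside that of a child of $v$. Hence $F(v,\alpha,\beta)$ is the
smaller of
\[
   \min_{\ell,u}\big\{F(v,\alpha,\ell)+\eta(\tau(X_v,\ell,u))
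        +F(v,u,\beta)\big\}
   \quad\text{and}\quad
   \sum_{v'\text{ child of }v}F(v',\alpha,\beta) \enspace .
\]
The minimum is over admissible trapezoids with $\alpha<\ell\le u<\beta$ on
$X_v$. For a leaf $v$, the second expression means $0$ if the region has no
sample point and $\infty$ otherwise. We evaluate $F$ bottom-up and, at each
node, in increasing order of $\beta-\alpha$ at the left end of $X_v$. The
answer is the value at the root for the two sentinels.

There are $O(N^5)$ states and $O(N^5)$ trapezoids. Testing a trapezoid for
admissibility and computing $\eta$ takes $O(N+n\log n)$ time. If we
tabulate the minimum over $u$ for each $(v,\ell,\beta)$, then every table
entry takes $O(N^2)$ time.
\end{proof}

Let $\A$ be this cover and let $\A'=\{\tau\in\A:D_N(\tau)\ge1/n\}$, so that
$|\A'|\le n$. To deal with degenerate trapezoids and with mass on their
boundaries, thicken each $\tau\in\A'$ to $\tau^+=\tau+[-\delta,\delta]^2$,
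a convex polygon with at most eight sides. Choose $\delta>0$ so small that
the sets $\tau^+$ are pairwise disjoint, $\tau^+$ meets only those edges of
$G$ that $\tau$ meets, and $\tau^+\setminus\tau$ contains no sample point.
A third of the least positive $L_\infty$-distance between the objects
involved will do.

Let $B$ be a square whose interior contains $G$ and all the $\tau^+$. Cut
each $\tau^+$ into at most six triangles, each of weight $D_N(\tau)/6$.
Triangulate the rest of $B$, respecting the parts of the edges of $G$ that
lie there, and give these triangles weight 0. Call the resulting weighted
triangulation $(\Delta_G,w_G)$.

The data structure consists of $S_2(\Delta_G,w_G)$ and a standard backup
search graph for $G$ of size $O(n)$ and depth $O(\log n)$. Given $q$, we
first use four comparisons to test whether $q$ is in the interior of $B$,
and report the outer face if it is not. Otherwise $S_2$ returns a triangle
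$t$ that contains $q$. If $t$ has weight 0, its interior lies in a face of
$G$, which we report. If $t\subseteq\tau^+$, four more comparisons decide
whether $q\in\tau$. If so, we report a face whose closure contains $\tau$,
and if not, we consult the backup. The answer is correct in every case.

\section{Analysis}

We first bound the number of comparisons in terms of the weights, and then
compare the weights $w_G$ with an arbitrary linear decision tree.

\begin{lem}\label{lem:phase}
Suppose that (\ref{eq:weights}) holds. In the phase tree, every leaf
labelled $t$ has depth at most $L+\lg L+O(\lg\lg L)$, where
$L=\log(1/w(t))$. The size of the tree and the time to build it are
$O(m\lg^4m)$.
\end{lem}

\begin{proof}
Step~1 of phase $i$ adds at most $3\eps_i\mu(C)$ to the potential, so it
multiplies the potential by at most $(1+\eps_i)^3$. Along any path, the
phase then applies at most seven sweeps. The root has potential at most 2
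and $\sum_i\eps_i$ converges. By (\ref{eq:step}), every cell $C$ produced
by a sweep therefore satisfies
\begin{equation}\label{eq:invariant}
   2^{\mathrm{depth}(C)}\,\Phi(C)\le2\prod_{i\ge1}(1+\eps_i)^{10}=O(1)
   \enspace .
\end{equation}

Call a cell a \emph{source} for $t$ if it is the root, or if it starts a
phase and contains a corner of $t$. Consider a cell that meets $t$, and
suppose that the last source for $t$ on the path to it starts phase $i$.
Either $i=1$ or $w(t)/3\le2^{1-i}$, so $i\le L+3$. If the path goes through
phase $i+1$, then the cell starting that phase contains no corner of $t$.
Every edge of $t$ that meets this cell gives a chord, and so the cells that
exist after Step~2 avoid the boundary of $t$. At the end of the phase,
those that meet $t$ are contained in $t$ and are leaves. Thus every cell
that meets $t$ is at most 14 sweeps below its last source. In particular,
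the construction terminates.

After Step~1 at that source, the credit of $t$ is at least $\eps_iw(t)$. A
leaf $C$ labelled $t$ therefore has
$\Phi(C)\ge\eps_iw(t)/(16K_{i+1})^{14}$, and (\ref{eq:invariant}) gives
\[
   \mathrm{depth}(C)\le L+\log(1/\eps_i)+14\log(16K_{i+1})+O(1)
   \le L+\lg L+O(\lg\lg L) \enspace .
\]

For the size, note that $L\le\log m+1$ and that $t$ has at most three
sources per phase, so it has $O(\lg m)$ sources. A sweep turns a cell that
meets $t$ into at most $16K_i=O(\lg\lg m)$ such cells. Hence $t$ meets
$O(\lg m\,(\lg\lg m)^{14})=O(\lg^2m)$ of the cells produced by sweeps. A
sweep of a cell that meets $k$ triangles has $O(k)$ gaps and
$O(k\lg\lg m)$ leaves. Its dyadic intervals have $O(\lg m)$-bit endpoints,
since the potential is $O(1)$ and all credits are at least inverse
polynomial in $m$. After sorting the chords and corners, the sweep can thus
be applied in $O(k\lg^2m)$ time in total. Summing over all sweeps gives
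$O(m\lg^4m)$.
\end{proof}

\begin{thm}\label{thm:weighted}
Let $\Delta$ be a triangulation, with $m$ triangles, of a convex polygon
$B$ with at most four sides, and let the weights $w(t)\ge0$ have sum at
most 1. The search graph $S_2(\Delta,w)$ has size $O(m)$ and can be built
in $O(m\lg m)$ expected time. For every $q$ in the interior of $B$, it
returns a triangle $t$ containing $q$ after at most
\[
   L+\lg L+O(\lg\lg L)
\]
comparisons, where $L=\min\{\log(1/w(t)),\log m\}$.
\end{thm}

\begin{proof}
Assume $m>2^{16}$ and let $k\in\{1,2\}$. The phase tree at the top of $S_k$
is built on $O(m/\log^4m)$ triangles, so by Lemma~\ref{lem:phase} it takes
$O(m)$ space and time. The subproblems have total size $O(m)$ by
Lemma~\ref{lem:coarse}. The space and time bounds follow for $S_1$, and
then for $S_2$.

Let $q$ be a generic point in $t\in\Delta$ and in $\sigma\in\Delta'$. Put
\[
   \tilde L=\log(1/\tilde w(t))\le L+1
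   \quad\text{and}\quad
   L'=\log(1/\tilde w(\Delta_\sigma))\le\tilde L \enspace .
\]
Part~3 of Lemma~\ref{lem:coarse} gives $\log(1/w'(\sigma))\le L'+O(1)$, so
the phase tree finds $\sigma$ within
\begin{equation}\label{eq:top}
   L'+\lg L+O(\lg\lg L)
\end{equation}
comparisons. If $\sigma\in\Delta$, the search is over. Otherwise it
continues in a triangulation of size $m'=O(\log^5m)$, in which the triangle
containing $q$ has weight $2^{-(\tilde L-L'+2)}$.

For $k=1$, the rest of the search takes $O(\lg m')$ comparisons. So $S_1$
always makes at most $L+O(\lg\lg m)$ comparisons.

For $k=2$, apply this bound to the subproblem. The rest of the search takes
at most $L-L'+O(\lg\lg m')$ comparisons. Since $t\notin\Delta'$, Part~1 of
Lemma~\ref{lem:coarse} gives $L\ge\log m-4\log\log m-1$, and hence
$\lg\lg m'=O(\lg\lg L)$. Adding (\ref{eq:top}) proves the theorem.
\end{proof}

\begin{lem}\label{lem:size}
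The triangulation $\Delta_G$ can be taken to have $O(n)$ triangles.
\end{lem}

\begin{proof}
Suppose that an edge $e$ of $G$ meets $\tau\in\A'$. We claim that $\tau$
contains an endpoint of $e$, or the relative interior of $e$ contains a
corner of $\tau$. If $\tau$ contains no endpoint of $e$ then, by convexity,
$\tau$ meets the line of $e$ only in the relative interior of $e$. If this
intersection contains no corner, then $\tau$ has points strictly on both
sides of the line, arbitrarily close to a point of $e\cap\tau$. These lie
in two different open faces, which contradicts admissibility.

The trapezoids are disjoint, and so are the relative interiors of the
edges. Hence at most $2n+4n$ pairs $(e,\tau)$ intersect. Removing the
polygons $\tau^+$ therefore leaves $O(n)$ pieces of edges. With the sides
of $B$ and of the $\tau^+$, these are $O(n)$ noncrossing segments, and their
vertical decomposition yields $O(n)$ triangles.
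\end{proof}

The next lemma is where the competing decision tree enters.

\begin{lem}\label{lem:cover}
Let $T$ be any linear decision tree for $G$, and let $c$ be its average
number of comparisons on the $N$ sample points. Then
$\Ent_N(\A)\le c+\lg c+O(\lg\lg c)$.
\end{lem}

\begin{proof}
By the choice of $\A$, it suffices to exhibit one aligned cover that
satisfies the bound. Fix a square whose interior contains the sample. For a
node $v$ of $T$, let $d(v)$ be its depth and let $R_v$ be the convex set of
points of the square that reach $v$. Let $k(v)$ be the number of sides of
the closure of $R_v$, or $0$ if $R_v$ has empty interior.

\emph{The leaves have few sides on average.} Let $\lambda=3/2$, and let $v$
have children $v'$ and $v''$. Either $\{k(v'),k(v'')\}=\{k(v),0\}$, or both
numbers are at least 3 and their sum is at most $k(v)+4$. In both cases
$\lambda^{k(v')}+\lambda^{k(v'')}\le\lambda^{k(v)+1}+\lambda^3$. The sums
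$M_d=\sum_{v:\,d(v)=d}2^{-d}\lambda^{k(v)}$ thus satisfy $M_0=\lambda^4$ and
$M_{d+1}\le\frac34M_d+\lambda^3/2$, so $M_d\le7$ for all $d$. If
$k>8\lg d$, then $\lambda^{k/2}\ge(d+2)^2$ and so
$k+1=O(\lambda^k/(d+2)^2)$. Treating the leaves with $k(v)\le8\lg d(v)$ and
the other leaves separately, we get
\begin{equation}\label{eq:kraft}
   \sum_{v\text{ leaf}}(k(v)+1)\frac{2^{-d(v)}}{\lg d(v)}
   =O\Big(\sum_{v\text{ leaf}}2^{-d(v)}
       +\sum_{d\ge0}\frac{M_d}{(d+2)^2}\Big)=O(1) \enspace .
\end{equation}

\emph{From leaves to trapezoids.} For a leaf $v$, the set $R_v$ lies in the
closure of a face. We cover its sample points by $O(k(v)+1)$ disjoint
admissible trapezoids contained in $R_v$. If $k(v)=0$, we use the convex
hull of these points, if there are any. Otherwise, draw a vertical line
through each corner of the closure of $R_v$. Each line contains at most one
distinct sample point of $R_v$, which becomes a trapezoid by itself.

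In the open slab between two consecutive lines, $R_v$ is bounded by one
upper and one lower side. Within the slab, each of these sides is either
contained in $R_v$ or disjoint from it. Let $Q\neq\emptyset$ be the set of
sample points of $R_v$ in the slab. Let $a,b\in Q$ have least vertical
distance to the upper and to the lower side, respectively. Split $Q$, in
$x$-order, just after $a$ and just after $b$. This gives at most three
runs. A run with one point is a trapezoid by itself.

A longer run, with $x$-range $X$, lies weakly to the left of $a$ or
strictly to its right. Accordingly, let $u\in\Lambda$ support the edge of
the upper hull of $Q$ immediately to the left or to the right of $a$. The
line through $a$ parallel to the upper side supports $Q$ from above, so
over $X$ the line $u$ is on or below it. Define $\ell$ symmetrically from
$b$. Then $\tau(X,\ell,u)$ contains the run. None of its points is closer
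to the upper side than $a$ or closer to the lower side than $b$, and it is
contained in $R_v$.

The sets $R_v$ of different leaves are disjoint, so all these trapezoids
together form a cover $\A_0$. Apply (\ref{eq:gibbs}), assigning the number
$2^{-d(v)}/\lg d(v)$ to each trapezoid that comes from $v$. By
(\ref{eq:kraft}) and Jensen's inequality,
\begin{equation}\label{eq:unaligned}
   \Ent_N(\A_0)\le c+O(\lg\lg c) \enspace .
\end{equation}

\emph{Aligning the cover.} For $\tau=\tau(X,\ell,u)\in\A_0$, take the
maximal nodes $v$ of the median hierarchy with $X_v\subseteq X$. Replace
$\tau$ by those trapezoids $\tau(X_v,\ell,u)$ that contain a sample point.
This produces an aligned cover $\A_1$. The parent of a maximal node has an
endpoint of $X$ in its interval and has at most two maximal children. So
$\tau$ gives rise to at most four pieces at each depth.

Draw a point from $D_N$, and let $h$ be the depth of the node of the piece
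that contains it. Given that the point is in $\tau$, the probability that
$h=j$ is at most $4\cdot2^{1-j}/D_N(\tau)$, so the conditional mean of $h$
is at most $\log(1/D_N(\tau))+O(1)$. Hence $\E[h]\le\Ent_N(\A_0)+O(1)$. The
piece is determined by $\tau$, $h$, and one of four choices. By
(\ref{eq:geom}),
\[
   \Ent_N(\A_1)\le\Ent_N(\A_0)+\Ent(h)+2
   \le\Ent_N(\A_0)+\lg\Ent_N(\A_0)+O(1) \enspace .
\]
Together with (\ref{eq:unaligned}), this proves the lemma.
\end{proof}

These results combine to give the main theorem.

\begin{thm}\label{thm:main}
Given any planar subdivision $G$ of size $n$, connected or not, and
$O(n\log^3n)$ independent samples from any probability measure $D$ over
$\R^2$, one can build in $O(n^7\log^{21}n)$ expected time a search graph of
size $O(n)$ and depth $O(\log n)$ that answers all point location queries
in $G$ correctly. With probability $1-O(1/n)$ over the sample, its expected
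number of comparisons for a query drawn from $D$ is at most
\[
   H+2\lg H+O(\lg\lg H) \enspace ,
\]
where $H=H(G,D)$ is the optimal cost of a linear decision tree.
\end{thm}

\begin{proof}
Correctness was checked in Section~\ref{sec:ds}. The bounds on size, depth
and time follow from Lemmas~\ref{lem:dp} and~\ref{lem:size} and
Theorem~\ref{thm:weighted}.

Before the sample is drawn, fix a linear decision tree of cost at most
$H+1=O(\log n)$. Replace every subtree rooted at depth
$\lceil\log^2n\rceil$ by a tree for $G$ of depth $O(\log n)$. By Markov's
inequality, the new tree has cost $H+O(1)$. Its depth is $O(\log^2n)$, so
by Hoeffding's inequality its average cost on the sample is at most
$H+O(1)$, except with probability $\exp(-\Omega(N/\log^4n))=O(1/n)$. Assume
that this bound and the conclusion of Theorem~\ref{thm:lls} both hold.
Lemma~\ref{lem:cover} then gives $\Ent_N(\A)\le H+\lg H+O(\lg\lg H)$.

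Define $L(q)=\log(1/D_N(\tau))$ if $q\in\tau\in\A'$, and $L(q)=\log n$ for
all other $q$. Every $\tau\in\A\setminus\A'$ has $D_N(\tau)<1/n$, so
$\E_{D_N}[L]\le\Ent_N(\A)$. Moreover,
\begin{align*}
   \E_D[L]-\E_{D_N}[L]
   &=\sum_{\tau\in\A'}\big(D_N(\tau)-D(\tau)\big)\log\big(nD_N(\tau)\big)\\
   &\le\sum_{\tau\in\A'}\frac{D(\tau)+1/n}{\log n}\cdot\log n\ \le\ 2
   \enspace .
\end{align*}
Hence $\bar L=\E_D[L]$ is at most $H+\lg H+O(\lg\lg H)$.

A query $q\in\tau\in\A'$ is interior to $\tau^+$, so $S_2$ returns a
triangle of weight $D_N(\tau)/6$. For all other queries we use
$\log|\Delta_G|\le\log n+O(1)$. By Theorem~\ref{thm:weighted}, every query
makes at most $L(q)+\lg L(q)+O(\lg\lg L(q))$ comparisons outside the
backup.

The backup is consulted only if $q\in\tau^+\setminus\tau$ for some
$\tau\in\A'$. Such a set contains no sample point, so by
Theorem~\ref{thm:lls} it has probability at most $1/(n\log n)$. There are
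at most $n$ of them, so the backup contributes $O(1)$ to the expectation.
By Jensen's inequality, the total cost is at most
\[
   \bar L+\lg\bar L+O(\lg\lg\bar L)\le H+2\lg H+O(\lg\lg H) \enspace .
   \qedhere
\]
\end{proof}

The large preprocessing time is due to Lemma~\ref{lem:dp}. If $G$ has few
components, that lemma can be replaced by the triangulation of Collette
\etal\ \cite{cdilm12}. In their model, $D$ vanishes on sets of area zero,
and in constant time one can compute the measure of a triangle or bisect
that measure by a line through a given corner. They triangulate the faces
of a connected subdivision with $O(n)$ triangles in $O(n\log n)$ time, and
they prove the following property (Section~3 of the arXiv version).
\begin{quote}
$(*)$ For each face $F$ and each $i\ge1$, a triangle in any other
triangulation of $F$ overlaps $O(i^2)$ of their triangles $t$ in $F$ with
$2^{-i}<D(t)/D(F)\le2^{1-i}$.
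\end{quote}

\begin{thm}\label{thm:few}
In this model, suppose that $G$ has $\kappa\ge1$ components, and that $G$
and the support of $D$ lie inside a given square $B$. Then a search graph
for $G$ of size $O(n)$ and cost $H+\log\kappa+O(\lg(H+\log\kappa))$ can be
built in $O(n\log n)$ expected time.
\end{thm}

\begin{proof}
From a highest vertex of each component, draw a segment upward to the first
point of $G$ or of the boundary of $B$. Together with $G$ and that
boundary, these segments form a connected subdivision $G'$. Let $\Delta$ be
the triangulation of Collette \etal\ for $G'$.

Take a tree for $G$ of cost at most $H+1$. Within $B$, the region of a leaf
of depth $d$ has at most $d+4$ sides, and its interior avoids $G$. Cut it
along the $\kappa$ vertical lines, and then into at most $(\kappa+1)(d+4)$
triangles in all. This gives a triangulation $\Delta^*$ of the faces of
$G'$, whose entropy under $D$ is at most $H+\log\kappa+\lg H+O(1)$ by
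(\ref{eq:gibbs}).

Let $I$ be the index $i$, as in $(*)$, of the triangle of $\Delta$
containing the query. Then $\E[I]\le\Ent(\Delta)+1$. Knowing $I$ and the
triangle of $\Delta^*$ leaves $O(I^2)$ possibilities for the triangle of
$\Delta$. By (\ref{eq:geom}),
\[
   \Ent(\Delta)\le\Ent(\Delta^*)+\Ent(I)+2\E[\log I]+O(1)
   \le\Ent(\Delta^*)+3\lg\Ent(\Delta)+O(1) \enspace .
\]
Thus $\Ent(\Delta)\le\Ent(\Delta^*)+O(\lg\Ent(\Delta^*))$. Now apply
Theorem~\ref{thm:weighted} with $w(t)=D(t)$.
\end{proof}

We do not know whether near-linear preprocessing can give leading
constant~1 for all subdivisions, or whether a linear-size structure must
sometimes exceed $H$ by $\Omega(\log H)$. However, the term $\lg L$ in
Theorem~\ref{thm:weighted} is necessary, with its coefficient. This follows
from a theorem of T\'oth \cite{t03}: there are sets of $k$ disjoint
segments that every binary space partition cuts into
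$\Omega(k\log k/\log\log k)$ fragments. Here a binary space partition cuts
the plane recursively, by arbitrary lines, until each cell meets at most
one segment.

\begin{thm}\label{thm:worst}
Every planar subdivision of size $n$ has a search graph of size $O(n)$ and
depth at most $\log n+\log\log n+O(\log\log\log n)$, which can be built in
$O(n\log n)$ expected time. There are subdivisions of size at most $n$ for
which every linear decision tree has depth at least
$\log n+\log\log n-\log\log\log n-O(1)$.
\end{thm}

\begin{proof}
For the upper bound, triangulate the faces within a bounding square, using
$O(n)$ triangles, and apply Theorem~\ref{thm:weighted} with all weights 0.

For the lower bound, take T\'oth's segments with $k=\lfloor n/6\rfloor$.
Enclose each in the interior of its own thin triangle, so that the
triangles are disjoint, and let $G$ consist of their boundaries. In a
linear decision tree for $G$, the region of each leaf meets at most one
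segment, so the tree gives a binary space partition. Generic points of
different fragments reach different leaves. The tree therefore has
$\Omega(n\log n/\log\log n)$ leaves, and its depth is at least the
logarithm of this number.
\end{proof}

\end{document}
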